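\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[a4paper,margin=90pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\defect}{def}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Zscr}{\mathscr{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
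\newcommand{\afr}{\mathfrak{a}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}

\title[Flatness of special cycles]{Flatness of special cycles on unitary Shimura varieties of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Kudla--Rapoport cycles on the integral model of a unitary Shimura variety with hyperspecial level are flat. The CM field, the signatures and the unramified prime are arbitrary. The answer is a set of inequalities between the signatures, the size of the fundamental matrix and its coranks at the places above $p$. If they hold, the cycle is a flat local complete intersection. If one of them fails, the cycle has a vertical component of larger dimension than its generic fibre. Unlike in signature $(n-1,1)$, such components can occur at split places and outside the supersingular locus. The proof rests on an upper bound for the dimension of the special fibre, which we show to be exact in a wide range over imaginary quadratic fields.
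\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a CM field with maximal totally real subfield $F^+$, and let $p$ be a prime which is unramified in $F$. We allow $p=2$. Put $k=\overline{\mathbb F}_p$ and $W=W(k)$, and write $\sigma$ for the Frobenius of $W$. The set $I=\Hom(O_F,W)$ carries an action of $\sigma$, whose orbits correspond to the places of $F$ above $p$, and the complex conjugation $\tau\mapsto\bar\tau$. We choose a CM type $\Phi\subset I$ and, for each $\ph\in\Phi$, a signature $(a_\ph,b_\ph)$ with $a_\ph+b_\ph=n$. Let $\Mscr$ be the integral model over $W$ of a unitary Shimura variety with these signatures and with hyperspecial level at $p$. It is a moduli space of polarised abelian varieties $A$ with an action of $O_F$.

Following Kudla and Rapoport \cite{KR14}, we fix an abelian scheme $A_0$ of CM type $\Phi$. To a totally positive definite hermitian $r\times r$ matrix $T$ over $O_{F,(p)}$ one attaches the special cycle $\Zscr(T)\to\Mscr$. It parametrises $r$-tuples of $O_F$-linear homomorphisms $A_0\to A$ whose matrix of inner products is $T$ (see section~\ref{ss moduli}). \emph{We assume throughout that the generic fibre of $\Zscr(T)$ is non-empty}; otherwise $\Zscr(T)$ is flat only if it is empty. Then $r\le a_\ph$ for all $\ph$, and the generic fibre is smooth of pure dimension
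\[
 d=\sum_{\ph\in\Phi}(a_\ph-r)\,b_\ph .
\]

In general $\Zscr(T)$ has irreducible components inside the special fibre, and their dimension can be far too large. For this reason integral cycle classes are defined by means of $K$-theory or derived geometry, and one would like to know when the moduli space itself is the right object. In signature $(n-1,1)$ this can be studied through the description of the supersingular locus by Vollaard and Wedhorn \cite{VW}; see \cite{KR11} and \cite{LZ}. For orthogonal Shimura varieties attached to a self-dual lattice of signature $(n,2)$, Howard and Madapusi \cite{HM} prove flatness in codimension $r\le (n-4)/3$. This is the first step in their proof of Kudla's modularity conjecture on integral models. In arbitrary signature, Madapusi \cite{Mad} constructs derived special cycles and shows that the classical cycle is a local complete intersection \emph{if} it has the expected dimension. To our knowledge it has been an open problem to decide for which $T$ the cycle is flat once $\sum b_\ph>1$.

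\subsection{The main results}

For a place $v\mid p$ of $F^+$ let $t_v$ be the corank of $T$ modulo a prime of $F$ above $v$. We call a pair $(\ph,\psi)\in\Phi\times\Phi$ \emph{linked over $v$} if $b_\ph>0$, $b_\psi>0$, and $\ph$ and $\bar\psi$ induce the same place of $F$ above $v$. This relation is symmetric. We can have $\ph=\psi$ only if $v$ is inert in $F$. Let $\delta_{\ph\psi}$ be the Kronecker symbol.

\begin{theorem}\label{thm main}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Zscr(T)$ is flat and a local complete intersection over $W$.
\item $\Zscr(T)$ is flat over $W$.
\item The generic fibre of $\Zscr(T)$ is dense.
\item The special fibre $\Zscr(T)_k$ has dimension at most $d$.
\item For every $v\mid p$ with $t_v>0$ and every pair $(\ph,\psi)$ linked over $v$,
\begin{equation}\label{term criterion}
 b_\ph+b_\psi+r+t_v\;\le\; n+1+\delta_{\ph\psi}.
\end{equation}
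\end{enumerate}
\end{theorem}

If $\sum b_\ph=1$, there is a condition at no more than one place. This place is inert and the condition reads $r+t_v\le n$. For $r=n-1$ it becomes $t_v\le 1$, in accordance with the description of the horizontal part of a cycle by Li and Zhang \cite{LZ}.

The implication (e)$\Rightarrow$(d) comes from the following estimate. We call a family $(m_\ph)_{\ph\in\Phi}$ \emph{$v$-admissible} if it counts the occurrences of each $\ph$ in a finite, possibly empty, list of pairs linked over $v$, in which no element appears more than $t_v$ times as first entry or more than $t_v$ times as second entry.

\begin{theorem}\label{thm dimension}
\begin{enumerate}[(1)]
\item We have
\[
 \dim\Zscr(T)_k\;\le\; d+\sum_{v\mid p}\ \max_{(m_\ph)\ v\text{-admissible}}\ \frac12\sum_{\ph\in\Phi}m_\ph\,(2b_\ph+r+t_v-n-m_\ph).
\]
\item Let $F$ be imaginary quadratic and $p$ inert. Write $(a,b)$ for the signature and $t=t_p$. If $r+t\le n$, then equality holds, that is,
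\[
 \dim\Zscr(T)_k=(a-r)b+\max_{0\le i\le t}\ i\,(2b+r+t-n-2i).
\]
\end{enumerate}
\end{theorem}

We do not treat primes which ramify in $F$. For special cycles on the basic locus at such primes, see Shi \cite{Shi}.

\begin{example}
(1) Let $F^+$ be real quadratic, let $p$ be inert in $F^+$ and split in $F/F^+$, and assume that the two elements of $\Phi$ induce different places of $F$. If both signatures are $(n-1,1)$, then $\Zscr(T)$ is flat if and only if $t_p=0$ or $r+t_p\le n-1$. So flatness can fail at a split place.

(2) Let $F$ be imaginary quadratic, $p$ inert, $(a,b)=(4,4)$, $r=2$ and $t=1$. Then $d=8$, and $\Zscr(T)$ has a vertical component of dimension $9$. The supersingular locus of $\Mscr_k$ has dimension at most $ab/2=8$ by \cite[Thm.~1.1]{Ham}. So this component is not supersingular.
\end{example}

\subsection{Application to liftings and to cycle classes}

Condition (c) says that every $k$-valued point of $\Zscr(T)$ lifts to the ring of integers of a finite extension of $W[1/p]$. Thus Theorem~\ref{thm main} decides when all tuples of homomorphisms with matrix $T$ lift to characteristic zero. Since $t_v\le r$, with equality after multiplying the homomorphisms by $p$, we also obtain the optimal range that is uniform in $T$.

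\begin{corollary}
Let $1\le r\le\min_\ph a_\ph$. All cycles $\Zscr(T)$ of size $r$ with non-empty generic fibre are flat if and only if $2r\le n+1+\delta_{\ph\psi}-b_\ph-b_\psi$ for all linked pairs $(\ph,\psi)$.
\end{corollary}

The derived cycle of \cite{Mad} is locally the derived zero locus of $r\sum b_\ph$ functions on $\Mscr$. Under condition (e) these form a regular sequence. The derived cycle is then classical, and its class is the class of the Zariski closure of the generic fibre.

\subsection{Overview}

As in the work of Norman and Oort on polarised abelian varieties \cite{NO}, a count of equations reduces flatness to the dimension of the special fibre. This is done in section~\ref{sect cycles}. Section~\ref{sect BT} collects the Dieudonn\'e theory we need.

In section~\ref{sect upper} we attach to a point of $\Zscr(T)_k$ the image $B$ of $A_0^r[p^\infty]$ in $A[p^\infty]$. The group $B$ moves in a Rapoport--Zink space of EL type, whose dimension was computed by Hamacher \cite{Ham}. The locus on which $B$ is constant is controlled by its tangent spaces. Splitting a dimension into an isogeny part and a part with constant $p$-divisible group is the principle of the almost product structure of Oort \cite{Oort} and Mantovan \cite{Man}. We apply it to the subgroup $B$ only, so we need no description of the basic locus.

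For the converse we construct in section~\ref{sect lower} a family of groups $B$ over a Grassmannian. The polarisation forces relations among the equations for a homomorphism $B\to A[p^\infty]$, and this gives a lower bound for the dimension at suitable points. In section~\ref{sect proofs} we find such points, with $p$-divisible group at $v$ a product of very small pieces, and finish the proofs.

\begin{notation}
We put $c=n-r$, so that $b_\ph\le c$ and $a_\ph-r=c-b_\ph$. For a place $v\mid p$ of $F^+$ let $F_v=F\otimes_{F^+}F^+_v$, with maximal order $O_v$. Let $I_v\subset I$ be the set of embeddings above $v$, and put $\Phi_v=\Phi\cap I_v$. If $v$ is split, then $I_v$ consists of two $\sigma$-orbits, which conjugation interchanges. If $v$ is inert and $f=[F_v^+:\QQ_p]$, then $I_v$ is a single orbit of length $2f$ and $\bar\tau=\sigma^f\tau$. The indicator function of a subset or an element $S$ of $I$ is written $\one_S$. We fix an isomorphism of $\CC$ with an algebraic closure of $W[1/p]$.
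\end{notation}

\section{Special cycles}\label{sect cycles}

\subsection{The moduli problems}\label{ss moduli}

Our references are \cite{Kot}, \cite{KR14} and \cite{RSZ}. A module over $O_F\otimes W$ decomposes into eigenspaces indexed by $I$, which we indicate by subscripts. For all polarisations, the Rosati involution is assumed to induce complex conjugation on $F$.

Let $A_0$ be an abelian scheme over $W$ with an action of $O_F$ of CM type $\Phi$ and a polarisation $\lambda_0$ of degree prime to $p$. Let $V$ be a hermitian space over $F$ with signatures $(a_\ph,b_\ph)$ which contains a self-dual lattice at each place above $p$. Let $K^p$ be a sufficiently small compact open subgroup of the unitary group of $V\otimes\mathbb A_f^p$. The scheme $\Mscr$ classifies tuples $(A,\iota,\lambda,\eta)$ up to prime-to-$p$ isogeny, where
\begin{itemize}
\item $A$ is an abelian scheme with an action $\iota$ of $O_{F,(p)}$ such that $(\Lie A)_\ph$ has rank $a_\ph$ and $(\Lie A)_{\bar\ph}$ has rank $b_\ph$ for $\ph\in\Phi$,
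\item $\lambda$ is a prime-to-$p$ polarisation,
\item $\eta$ is a $K^p$-orbit of isometries from $\Hom_F(H_1(A_0,\mathbb A_f^p),H_1(A,\mathbb A_f^p))$ to $V\otimes\mathbb A_f^p$.
\end{itemize}
Here homomorphisms from $A_0$ to $A$ carry the hermitian form $h(x,y)=\lambda_0^{-1}y^\vee\lambda x$. The scheme $\Mscr$ is quasi-projective and smooth over $W$ of relative dimension $\sum a_\ph b_\ph$.

Fix a $K^p$-stable compact open subset $\omega\subset(V\otimes\mathbb A_f^p)^r$. The special cycle $\Zscr=\Zscr(T)$ classifies in addition a tuple $x\in\Hom_{O_F}(A_0,A)_{(p)}^r$ with $(h(x_i,x_j))=T$ and $\eta(x)\in\omega$. It is finite and unramified over $\Mscr$. Our results hold for every $\omega$ for which the generic fibre is non-empty, so we drop $\omega$ from the notation.

Let $X_0=A_0[p^\infty]=\prod_{v\mid p}X_{0,v}$, and let $L_v$ be the lattice $O_v^r$ with hermitian form $T$. We also write $x$ for the induced homomorphism
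\[
 x\colon X_0^r=\prod_v X_{0,v}\otimes_{O_v} L_v\longrightarrow A[p^\infty].
\]
It pulls $\lambda$ back to the isogeny $\lambda_T\colon X_0^r\to(X_0^r)^\vee$ defined by $\lambda_0$ and $T$.

\subsection{Deformation theory}\label{ss deformation}

For a $p$-divisible group $X$ let
\[
 0\to\Fil(X)\to\DD(X)\to\Lie(X)\to0
\]
be the Hodge filtration of the Lie algebra of its universal extension. We abbreviate $\DD(A[p^\infty])$ to $\DD(A)$, and so on. For a point of $\Mscr$ the polarisation gives a perfect pairing $\langle\ ,\ \rangle$ between $\DD(A)_\ph$ and $\DD(A)_{\bar\ph}$. The module $\Fil(A)_\ph$ has rank $b_\ph$, and $\Fil(A)_{\bar\ph}$ is its annihilator. By the theorems of Serre--Tate and Grothendieck--Messing \cite{Mes}, the tangent space of $\Mscr_k$ at a geometric point is
\begin{equation}\label{term tangent}
 \bigoplus_{\ph\in\Phi}\Hom\bigl(\Fil(A)_\ph,\ \DD(A)_\ph/\Fil(A)_\ph\bigr).
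\end{equation}

Let $(R,\mfr)$ be a complete noetherian local $W$-algebra with residue field $k$. Let $Y$ and $X$ be $p$-divisible groups with $O_F$-action over $R$, and let $g\colon Y_k\to X_k$ be $O_F$-linear. By rigidity there is a smallest ideal $\afr\subset\mfr$ such that $g$ lifts to $R/\afr$ (cf.\ \cite[Prop.~2.9]{RZ}). Put $R'=R/\mfr\afr$. The kernel of $R'\to R/\afr$ has square zero, and we give it the trivial divided powers. Crystalline Dieudonn\'e theory then yields a map
\[
 \tilde g\colon\DD(Y)\otimes R'\to\DD(X)\otimes R',
\]
whose formation is compatible with composition and duality. If $p$ is not nilpotent in $R$, one works modulo the powers of $\mfr$ and passes to the limit. The following lemma is standard.

\begin{lemma}\label{lem obstruction}
The ideal $\afr/\mfr\afr$ of $R'$ is generated by the matrix entries of the maps $\Fil(Y)_\tau\otimes R'\to\Lie(X)_\tau\otimes R'$ induced by $\tilde g$, for $\tau\in I$.
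\end{lemma}

\begin{proof}
The entries vanish modulo $\afr$. By Grothendieck--Messing theory, $g$ lifts to the quotient of $R'$ by the ideal they generate. The claim follows from the minimality of $\afr$.
\end{proof}

\begin{proposition}\label{prop reduction}
Every irreducible component of $\Zscr_k$ has dimension at least $d$. Conditions (a)--(d) of Theorem~\ref{thm main} are equivalent.
\end{proposition}

\begin{proof}
Let $z\in\Zscr(k)$ and let $R$ be the complete local ring of $\Mscr$ at its image. By the Serre--Tate theorem, the complete local ring of $\Zscr$ at $z$ is $R/\afr$, where $\afr$ is the ideal attached to $g=x$. We have $\Fil(X_0^r)_\ph=0$, and $\Fil(X_0^r)_{\bar\ph}$ has rank $r$. By Lemma~\ref{lem obstruction} and Nakayama's lemma, $\afr$ is generated by $r\sum b_\ph$ elements. As $R$ is regular of dimension $1+d+r\sum b_\ph$, the first claim follows.

If (d) holds, these generators together with $p$ form a regular sequence in $R$. Since the generic fibre is smooth, this gives (a). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If (c) holds, each irreducible component of $\Zscr$, with its reduced structure, is flat over $W$ with generic fibre of dimension $d$. This gives (d).
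\end{proof}

\section{$p$-divisible groups with complex multiplication}\label{sect BT}

In this section we fix a place $v\mid p$ of $F^+$ and work over $k$.

\subsection{Hermitian lattices}

We write $\langle\alpha_1,\dots,\alpha_m\rangle$ for the hermitian $O_v$-lattice with an orthogonal basis of norms $\alpha_1,\dots,\alpha_m$. Since $F_v/F_v^+$ is unramified or split, every non-degenerate integral lattice is isomorphic to some $\langle p^{e_1},\dots,p^{e_m}\rangle$ with $e_j\ge0$. For $L_v$, exactly $t_v$ of the exponents are positive. If $v$ is inert, a hermitian space over $F_v$ is determined by its dimension and by the parity of the valuation of its determinant. See \cite{Jac}.

We use the following embeddings.
\begin{itemize}
\item We have $\langle p^{e+2}\rangle\subset\langle p^e\rangle$. If $v$ is split, we also have $\langle p^{e+1}\rangle\subset\langle p^e\rangle$.
\item The lattice $\langle p^e\rangle$ embeds as a direct summand, as a module, of $\langle1,1\rangle$. Indeed, $\langle1,1\rangle$ is a hyperbolic plane and the trace $O_v\to O_{F_v^+}$ is surjective.
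\item We have $\langle p,p\rangle\subset\langle1,1\rangle$ with quotient $O_v/p$. To see this, multiply one vector of a hyperbolic basis by $p$.
\end{itemize}

\begin{lemma}\label{lem overlattice}
Let $s\ge0$ and assume $t_v\ge s+1$. Then $L_v$ has finite index in an orthogonal sum $L=L^0\perp L^1$, where $L^0$ is self-dual and $L^1$ is one of
\[
 \langle p\rangle^{s+1},\qquad \langle p\rangle^{s}\perp\langle p^2\rangle,\qquad \langle p\rangle^{s+2}.
\]
If $v$ is split, the first form suffices. If $t_v=s+1$, the first two suffice.
\end{lemma}

\begin{proof}
The split case is clear. Let $v$ be inert. First lower each positive exponent to $1$ or $2$. Then replace pairs $\langle p^2,p^2\rangle$ by $\langle p,p\rangle$. There are still $t_v$ positive exponents, and at most one of them is $2$. If $t_v=s+1$ we are done. Otherwise replace $\langle p^2\rangle$, if it occurs, by $\langle1\rangle$. Then replace pairs $\langle p,p\rangle$ by $\langle1,1\rangle$ until $s+1$ or $s+2$ positive exponents remain.
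\end{proof}

\subsection{Chains of lattices}\label{ss chains}

We use covariant Dieudonn\'e modules $M=\bigoplus M_\tau$, with Verschiebung $\mathbf V$. Thus $\Lie(X)_\tau=M_\tau/\mathbf VM_{\sigma\tau}$ and $\Fil(X)_\tau=\mathbf VM_{\sigma\tau}/pM_\tau$. For $X_{0,v}$ each $M_\tau$ has rank one, and $\mathbf VM_{\sigma\tau}$ equals $pM_\tau$ if $\tau\in\Phi$ and $M_\tau$ otherwise. We fix a generator of each of these modules.

For an $O_v$-module $C$ put $C_\tau=C\otimes_{O_v,\tau}W$, and write $\sigma$ for $\mathrm{id}\otimes\sigma\colon C_\tau\to C_{\sigma\tau}$. Let $C$ be free of finite rank over $F_v$. The rational Dieudonn\'e module of $X_{0,v}\otimes C$ is identified with $\bigoplus_{\tau\in I_v}C_\tau$. Hence the $p$-divisible groups with $O_v$-action and an $O_v$-linear quasi-isogeny to $X_{0,v}\otimes C$ correspond to the families of lattices $\Lambda_\tau\subset C_\tau$ with
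\begin{equation}\label{term chain}
\begin{aligned}
 \Lambda_\tau&\subset\sigma^{-1}\Lambda_{\sigma\tau}\subset p^{-1}\Lambda_\tau&&\text{if }\tau\in\Phi,\\
 p\Lambda_\tau&\subset\sigma^{-1}\Lambda_{\sigma\tau}\subset\Lambda_\tau&&\text{if }\tau\notin\Phi.
\end{aligned}
\end{equation}
We call such a family a \emph{chain}. For $\ph\in\Phi_v$ we have
\[
 \Fil_\ph=p\sigma^{-1}\Lambda_{\sigma\ph}/p\Lambda_\ph,\qquad \Lie_{\bar\ph}=\Lambda_{\bar\ph}/\sigma^{-1}\Lambda_{\sigma\bar\ph}.
\]
A non-degenerate hermitian form $h$ on $C$ pairs $C_\tau$ with $C_{\bar\tau}$ and, together with $\lambda_0$, defines a quasi-polarisation. It is a homomorphism if and only if $h(\Lambda_\tau,\Lambda_{\bar\tau})\subset W$ for all $\tau$. It is an isomorphism if and only if $\Lambda_{\bar\tau}$ is the dual of $\Lambda_\tau$ for all $\tau$.

\begin{definition}
A \emph{$v$-group of rank $m$} is a principally polarised $p$-divisible group $X$ over $k$ with an action of $O_v$ such that $\dim\DD(X)_\tau=m$ for all $\tau\in I_v$. Its \emph{signature} is the function $\chi\mapsto\dim\Fil(X)_\chi$ on $\Phi_v$.

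Let $L$ be a hermitian lattice. An $O_v$-linear homomorphism $X_{0,v}\otimes L\to X$ is \emph{isometric} if it is compatible with the polarisations. Its \emph{kernels} are the spaces
\[
 N_\tau=\ker\bigl(L_\tau/pL_\tau\to\DD(X)_\tau\bigr),\qquad\tau\in I_v.
\]
\end{definition}

\begin{lemma}\label{lem parity}
Let $v$ be inert. Two $v$-groups of the same rank and signature which are isoclinic of slope $1/2$ are related by an $O_v$-linear quasi-isogeny preserving the polarisations.
\end{lemma}

\begin{proof}
As $X_{0,v}$ has slope $1/2$, such a group $X$ is given by a self-dual chain in the hermitian space $C=\Hom_{O_v}(X_{0,v},X)\otimes\QQ$. Choose a lattice $L$ of full rank in $C$, and let $\nu_\tau$ be the length of $\Lambda_\tau$ relative to $L_\tau$. Self-duality gives $\nu_\tau+\nu_{\bar\tau}=\val\det L$. Let $(b_\chi)$ be the signature. By \eqref{term chain} we have $\nu_{\sigma\tau}-\nu_\tau=\pm b_\chi$ for $\tau\in\{\chi,\bar\chi\}$. The sequence $\tau,\sigma\tau,\dots,\sigma^{f-1}\tau$ meets each set $\{\chi,\bar\chi\}$ once. Hence $\val\det L\equiv\nu_{\bar\tau}-\nu_\tau\equiv\sum b_\chi\pmod 2$, and this determines $C$.
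\end{proof}

\subsection{Some $v$-groups of small rank}\label{ss blocks}

For each subset $\Sigma\subset\Phi_v$ there is a $v$-group $X_\Sigma$ of rank one and signature $\one_\Sigma$. Its Dieudonn\'e module has a basis $(e_\tau)$ with $\mathbf Ve_{\sigma\tau}=pe_\tau$ for $\tau\in(\Phi_v\setminus\Sigma)\cup\bar\Sigma$ and $\mathbf Ve_{\sigma\tau}=e_\tau$ otherwise. The pairing is $\langle e_\tau,e_{\bar\tau}\rangle=\tau(\xi)$ for a unit $\xi\in O_v$ with $\bar\xi=-\xi$. If $v$ is inert, $X_\Sigma$ has slope $1/2$. If $v$ is split, the isogeny class of each of the two factors of $X_\Sigma$ is determined by its dimension.

Let $\ph,\psi\in\Phi_v$ be such that $\ph$ and $\bar\psi$ lie in the same $\sigma$-orbit. We define the arc
\[
 J(\ph,\psi)=\{\sigma\ph,\sigma^2\ph,\dots,\sigma^m\ph\},
\]
where $m\ge1$ is minimal with $\sigma^m\ph=\bar\psi$. It does not contain $\ph$. If $v$ is split, it is disjoint from its conjugate. If $v$ is inert, then $\#J(\ph,\psi)+\#J(\psi,\ph)=2f$, and both terms equal $f$ exactly when $\ph=\psi$. In the inert case we call $(\ph,\psi)$ \emph{short} if $\#J(\ph,\psi)\le f$ and \emph{long} otherwise. For a short pair, $J(\ph,\psi)$ is contained in $J(\ph,\ph)$, which is disjoint from its conjugate. For a long pair, $J(\ph,\psi)=J(\ph,\ph)\cup J(\psi,\psi)$.

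\begin{lemma}\label{lem blocks}
In each of the following cases there is a $v$-group $X(L)$ with an isometric isogeny $X_{0,v}\otimes L\to X(L)$. It has the stated signature, and its kernels are $N_\tau=L_\tau/pL_\tau$ for $\tau$ in the stated arc and $N_\ph=0$.
\begin{enumerate}[(1)]
\item $v$ is split, $\ph$ and $\bar\psi$ lie in the same orbit, and $L=\langle p\rangle$. The signature is $\one_\ph+\one_\psi$ and the arc is $J(\ph,\psi)$.
\item $v$ is inert, $\ph\in\Phi_v$ and $L=\langle p\rangle^m$. The signature is $m\one_\ph$ and the arc is $J(\ph,\ph)$.
\item $v$ is inert, $(\ph,\psi)$ is long and $L=\langle p^2\rangle$. The signature is $\one_\ph+\one_\psi$ and the arc is $J(\ph,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\Lambda_\tau=p^{-\gamma(\tau)}L_\tau$ with the following function $\gamma\ge0$. In case (1), let $\gamma=\one_{J(\ph,\psi)}$ on the orbit of $\ph$, and extend it by $\gamma(\bar\tau)=1-\gamma(\tau)$. In case (2), let $\gamma=\one_{J(\ph,\ph)}$. In case (3), let $\gamma=\one_{J(\ph,\ph)}+\one_{J(\psi,\psi)}$.

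The sum $\gamma(\tau)+\gamma(\bar\tau)$ equals $1$, $1$ and $2$ respectively, so the family is self-dual. The difference $\gamma(\sigma\tau)-\gamma(\tau)$ is $1$ on the support of the stated signature, $-1$ on its conjugate, and $0$ elsewhere. So the family is a chain with that signature. Finally, $\gamma(\ph)=0$ and $\gamma$ is positive on the stated arc.
\end{proof}

We write $X_\ph(L)$ for the group in (2).

\section{An upper bound for the dimension}\label{sect upper}

\subsection{The image of the special homomorphisms}

Let $B$ be a $p$-divisible group with $O_F$-action over a $k$-scheme, with an $O_F$-linear isogeny $X_0^r\to B$. We say that $B$ has \emph{type} $\ibf=(i_\tau)_{\tau\in I}$ if $\Fil(B)_\ph$ has rank $i_\ph$ and $\Lie(B)_{\bar\ph}$ has rank $i_{\bar\ph}$ for all $\ph\in\Phi$. Then $\Fil(B)_{\bar\ph}$ has rank $r-i_{\bar\ph}$. Isogenous groups have the same dimension, so for each $\sigma$-orbit $\mathcal O\subset I$ we have
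\begin{equation}\label{term balance}
 \sum_{\tau\in\mathcal O\cap\Phi}i_\tau=\sum_{\tau\in\mathcal O\setminus\Phi}i_\tau .
\end{equation}
We put
\[
 \Delta(\ibf)=\sum_{\ph\in\Phi}(b_\ph-i_\ph)(a_\ph-r+i_{\bar\ph}).
\]

Let $\Omega\supset k$ be an algebraically closed field and $(A,x)\in\Zscr(\Omega)$. Since $\lambda_T$ is an isogeny, $x$ is injective on Dieudonn\'e modules. The saturation of its image is the Dieudonn\'e module of a $p$-divisible subgroup $B\subset A[p^\infty]$, and $x$ factors through an isogeny $X_0^r\to B$. We call $B$ the \emph{image} of $x$. The maps $\DD(B)\to\DD(A)$ and $\Lie(B)\to\Lie(A)$ are injective. Hence the type of $B$ satisfies
\begin{equation}\label{term type bound}
 i_\ph\le b_\ph,\qquad i_{\bar\ph}\le b_\ph.
\end{equation}

We need the dimension formula for Rapoport--Zink spaces, which is \cite[Thm.~1.2]{Ham}; see also \cite[\S3]{Zhu}. It states that the reduced Rapoport--Zink space of an unramified datum $(G,b,\mu)$ with hyperspecial level has dimension
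\[
 \langle\rho,\mu-\nu_G(b)\rangle-\tfrac12\defect_G(b).
\]
Here $\rho$ is the half-sum of the positive roots, $\nu_G(b)$ is the dominant Newton point, and the defect is non-negative. We only use that the dimension is at most $\langle\rho,\mu\rangle$ when $G$ is an unramified restriction of scalars of a general linear group.

\begin{lemma}\label{lem isogeny part}
Let $B$ be the image of $x$, of type $\ibf$. Then $i_\tau\le t_v$ for $\tau\in I_v$. The isogeny $X_0^r\to B$ is defined over an algebraically closed subfield $\Omega_0\subset\Omega$ containing $k$ with
\[
 \trdeg(\Omega_0/k)\le\frac12\sum_{v\mid p}\sum_{\tau\in I_v}i_\tau(t_v-i_\tau).
\]
\end{lemma}

\begin{proof}
Write $L_v=L^0\perp L^1$ with $L^0$ self-dual and $L^1$ of rank $t_v$. The polarisation pulls back to an isomorphism on $X_{0,v}\otimes L^0$. So this group splits off from $A[v^\infty]$ as an orthogonal factor, and $X_{0,v}\otimes L^1$ maps to the complement. Therefore the $v$-part of $B$ is $(X_{0,v}\otimes L^0)\times B^1$, with an isogeny $X_{0,v}\otimes L^1\to B^1$. In particular $i_\tau\le t_v$.

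Let $w\mid v$ be a place of $F$, with $\sigma$-orbit $\mathcal O$. The $w$-part of this isogeny is an $\Omega$-valued point of a Rapoport--Zink space for $\mathrm{Res}_{F_w/\QQ_p}\mathrm{GL}_{t_v}$. At $\tau\in\mathcal O$ the two weights of $\mu$ have multiplicities $i_\tau$ and $t_v-i_\tau$. Thus $\langle\rho,\mu\rangle=\frac12\sum_{\tau\in\mathcal O}i_\tau(t_v-i_\tau)$. The reduced Rapoport--Zink space is locally of finite type over $k$, so the point is defined over a field of at most this transcendence degree. We take for $\Omega_0$ the algebraic closure of the compositum of these fields.
\end{proof}

\subsection{The locus of constant image}

\begin{proposition}\label{prop upper}
Let $S$ be an irreducible component of $\Zscr_k$, and let $\ibf$ be the type of the image of $x$ at a geometric generic point of $S$. Put $m_\ph=i_\ph+i_{\bar\ph}$. Then
\[
 \dim S\le d+\frac12\sum_{v\mid p}\sum_{\ph\in\Phi_v}m_\ph\,(2b_\ph+t_v-c-m_\ph).
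\]
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of the function field of $S$. Let $\Omega_0$ be as in Lemma~\ref{lem isogeny part}, and let $X_0^r\to B_0$ be the isogeny over $\Omega_0$. The locus in $\Zscr\otimes_W\Omega_0$ on which $x$ factors through $B_0$ is a closed subscheme. Let $U$ be its open subscheme on which $\DD(B_0)\to\DD(A)$ is injective in every fibre. Our $\Omega$-valued point lies in $U$, so $\trdeg(\Omega/\Omega_0)\le\dim U$.

Since $\Zscr\to\Mscr$ is unramified, the tangent space of $U$ at a closed point is a subspace of \eqref{term tangent}. Let $(u_\ph)$ be a tangent vector of $U$. The homomorphism from the constant group $B_0$ lifts to the corresponding first order deformation, so it respects the Hodge filtrations there. On the $\ph$-component this says that $u_\ph$ vanishes on $\Fil(B_0)_\ph$, which has dimension $i_\ph$. On the $\bar\ph$-component it says that $u_\ph$ takes values in $\Fil(B_0)_{\bar\ph}^\perp/\Fil(A)_\ph$, which has dimension $a_\ph-r+i_{\bar\ph}$. Hence $\dim U\le\Delta(\ibf)$, and
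\[
 \dim S\le\Delta(\ibf)+\frac12\sum_{v\mid p}\sum_{\tau\in I_v}i_\tau(t_v-i_\tau).
\]
As $a_\ph-r=c-b_\ph$, the contribution of $\ph\in\Phi_v$ and $\bar\ph$ to the right hand side is
\[
 (a_\ph-r)b_\ph+b_\ph m_\ph-c\,i_\ph+\tfrac12t_vm_\ph-\tfrac12m_\ph^2 .
\]
By \eqref{term balance} we have $\sum_{\ph\in\Phi_v}i_\ph=\frac12\sum_{\ph\in\Phi_v}m_\ph$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm dimension}~(1)]
Let $\ibf$ be as in Proposition~\ref{prop upper} and fix $v$. By \eqref{term balance} there is a list of pairs $(\ph_j,\psi_j)$ in $\Phi_v$, with $\ph_j$ and $\bar\psi_j$ in the same orbit, in which each $\ph\in\Phi_v$ occurs $i_\ph$ times as first entry and $i_{\bar\ph}$ times as second entry. These pairs are linked by \eqref{term type bound}. By Lemma~\ref{lem isogeny part}, the family $(m_\ph)_{\ph\in\Phi_v}$, extended by zero, is $v$-admissible.
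\end{proof}

\begin{corollary}\label{cor sufficient}
In Theorem~\ref{thm main}, condition (e) implies condition (d).
\end{corollary}

\begin{proof}
Let $(m_\ph)=\sum_j(\one_{\ph_j}+\one_{\psi_j})$ be $v$-admissible. All summands are non-negative, so $\sum_\ph m_\ph^2\ge\sum_j(2+2\delta_{\ph_j\psi_j})$. Therefore
\[
 \frac12\sum_\ph m_\ph(2b_\ph+r+t_v-n-m_\ph)\le\sum_j\bigl(b_{\ph_j}+b_{\psi_j}+r+t_v-n-1-\delta_{\ph_j\psi_j}\bigr).
\]
If $t_v=0$, the list is empty. Otherwise each term on the right is at most $0$ by \eqref{term criterion}.
\end{proof}

\section{Construction of vertical components}\label{sect lower}

\subsection{Relations coming from the polarisation}

Let $P$ be an irreducible variety over $k$. Let $(X_0^r)_P\to B$ be an $O_F$-linear isogeny onto a $p$-divisible group of type $\ibf$ over $P$. Then $\lambda_T$ induces a quasi-isogeny $\lambda_B\colon B\to B^\vee$. Let $\Zscr_P\subset P\times\Zscr_k$ be the closed subscheme on which $x$ factors through a homomorphism $g\colon B\to A[p^\infty]$. We do not require $g$ to be a closed immersion.

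\begin{lemma}\label{lem equations}
Assume that $\lambda_B$ is a homomorphism. Let $y\in\Zscr_P(k)$ be a point at which $\Fil(B)_\ph\to\DD(A)_\ph$ is injective for all $\ph\in\Phi$. Then $\dim_y\Zscr_P\ge\dim P+\Delta(\ibf)$.
\end{lemma}

\begin{proof}
Let $R$ be the complete local ring of $P\times\Mscr_k$ at the image of $y$. It has dimension $\dim P+\sum a_\ph b_\ph$. By the Serre--Tate theorem, the complete local ring of $\Zscr_P$ at $y$ is $R/\afr$, where $\afr$ is the ideal attached to $g$ in section~\ref{ss deformation}. We work over $R'=R/\mfr\afr$.

We have $g^\vee\lambda g=\lambda_B$ over $R/\afr$. The homomorphism $\lambda_B$ is defined over $R'$, so it respects the Hodge filtrations there. Hence
\begin{equation}\label{term isotropy}
 \langle\tilde gu,\tilde gu'\rangle=0\qquad\text{for }u\in\Fil(B)_\ph,\ u'\in\Fil(B)_{\bar\ph}.
\end{equation}
Fix $\ph\in\Phi$. Choose bases $(u_j)_{j\le i_\ph}$ of $\Fil(B)_\ph$ and $(u'_l)_{l\le r-i_{\bar\ph}}$ of $\Fil(B)_{\bar\ph}$. Choose a complement $E$ of $\Fil(A)_\ph$ in $\DD(A)_\ph$, and write $\tilde gu_j=f_j+e_j$ with $f_j\in\Fil(A)_\ph$ and $e_j\in E$. The $e_j$ vanish modulo $\afr$. By the injectivity assumption, the $f_j$ therefore extend to a basis $f_1,\dots,f_{b_\ph}$ of $\Fil(A)_\ph$.

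The generators that Lemma~\ref{lem obstruction} provides for $\tau=\ph$ are the $i_\ph a_\ph$ coordinates of the $e_j$. Since $\Lie(A)_{\bar\ph}$ is dual to $\Fil(A)_\ph$, the generators for $\tau=\bar\ph$ are the elements $\langle f_j,\tilde gu'_l\rangle$ with $j\le b_\ph$. For $j\le i_\ph$, equation \eqref{term isotropy} gives
\[
 \langle f_j,\tilde gu'_l\rangle=-\langle e_j,\tilde gu'_l\rangle,
\]
so these generators are redundant. Thus $\afr$ is generated by
\[
 \sum_\ph\bigl(i_\ph a_\ph+(b_\ph-i_\ph)(r-i_{\bar\ph})\bigr)=\sum_\ph a_\ph b_\ph-\Delta(\ibf)
\]
elements. Krull's height theorem finishes the proof.
\end{proof}

\subsection{A family over a Grassmannian}

For the rest of this section we fix $v$ and an integral lattice $L=L^0\perp L^1$ which contains $L_v$ with finite index. We assume that $L^0$ is self-dual and that $h(L^1,L^1)\subset pO_v$. Let $t'$ be the rank of $L^1$.

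\begin{proposition}\label{prop lower}
Let $(\ph,\psi)$ be linked over $v$ and put $J=J(\ph,\psi)$. Assume that $J\cap\bar J=\emptyset$ or that $h(L^1,L^1)\subset p^2O_v$. Let $z\in\Zscr(k)$ be a point at which the $v$-part of $x$ factors through $X_{0,v}\otimes L$, and let $N_\tau\subset L^1_\tau/pL^1_\tau$ be the kernels of $X_{0,v}\otimes L^1\to A[v^\infty]$. Assume that there is a subspace $U_0\subset L^1_\ph/pL^1_\ph$ of dimension $i$ with
\[
 U_0\cap N_\ph=0,\qquad\sigma^jU_0\subset N_{\sigma^j\ph}\quad\text{for }1\le j\le\#J.
\]
Then
\[
 \dim\Zscr_k\ge d+i\,\bigl(b_\ph+b_\psi-\delta_{\ph\psi}\,i-c+t'-\dim N_{\sigma\ph}\bigr).
\]
\end{proposition}

\begin{proof}
Let $P$ be the Grassmannian of $i$-dimensional subspaces $U\subset L^1_\ph/pL^1_\ph$. Write $\tilde U\subset L_\ph$ for the preimage of $U\subset L_\ph/pL_\ph$, and put
\[
 \Lambda_{\sigma^j\ph}=p^{-1}\sigma^j\tilde U\quad(1\le j\le\#J),\qquad\Lambda_\tau=L_\tau\quad(\tau\in I_v\setminus J).
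\]
This family satisfies \eqref{term chain}. It grows by length $i$ at $\ph$, shrinks by length $i$ at $\bar\psi$, and does not change elsewhere.

The same formulas define a Dieudonn\'e module over the perfection of $P$. By a theorem of Gabber \cite[Thm.~D]{Lau}, $p$-divisible groups over a perfect ring of characteristic $p$ are equivalent to Dieudonn\'e modules over its Witt vectors. So we obtain an isogeny from $X_{0,v}\otimes L_v$ over the perfection of $P$. Its kernel is a finite locally free subgroup scheme, hence descends to a Frobenius twist of $P$. We replace $P$ by this twist, which has the same dimension and the same $k$-valued points. Taking the identity at the other places above $p$, we obtain an isogeny $(X_0^r)_P\to B$ of type $\ibf=i\one_\ph+i\one_{\bar\psi}$.

Either of our two alternative assumptions gives $h(\Lambda_\tau,\Lambda_{\bar\tau})\subset W$ for all $\tau$ and all $U$. So $\lambda_B$ is a homomorphism at every closed point. This is a closed condition \cite[Prop.~2.9]{RZ} and $P$ is reduced, so $\lambda_B$ is a homomorphism over $P$.

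A point $(U,z)$ lies in $\Zscr_P$ if and only if $\sigma^jU\subset N_{\sigma^j\ph}$ for $1\le j\le\#J$. Thus $y=(U_0,z)$ lies in $\Zscr_P$, and the fibre of $\Zscr_P\to\Zscr_k$ over $z$ has dimension at most $i(\dim N_{\sigma\ph}-i)$. At $y$ we have $\Fil(B)_\ph=U_0$, which injects into $\DD(A)_\ph$, and $\Fil(B)_\chi=0$ for the other $\chi\in\Phi$. By Lemma~\ref{lem equations},
\[
 \dim\Zscr_k\ge i(t'-i)+\Delta(\ibf)-i(\dim N_{\sigma\ph}-i).
\]
It remains to note that $\Delta(\ibf)=d-i(c-b_\ph)+ib_\psi-\delta_{\ph\psi}i^2$.
\end{proof}

\subsection{Points with prescribed $p$-divisible group}

To apply Proposition~\ref{prop lower} we need points on the given cycle, with its given data away from $p$. We obtain them from CM points.

\begin{lemma}\label{lem CM}
Let $\Sigma_1,\dots,\Sigma_c$ be subsets of $\Phi_v$ such that each $\chi\in\Phi_v$ lies in exactly $b_\chi$ of them. Then there is a point $(A,x)\in\Zscr(k)$ such that $A[v^\infty]$ is $O_v$-linearly isogenous to $X_{0,v}^r\times\prod_jX_{\Sigma_j}$. In particular $\Zscr_k$ is non-empty.
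\end{lemma}

\begin{proof}
As $b_\chi\le c$, we can enlarge the $\Sigma_j$ by elements of $\Phi\setminus\Phi_v$ so that every $\chi\in\Phi$ lies in exactly $b_\chi$ of them. Choose a point $(A,x)\in\Zscr(\CC)$. Let $V'\subset H_1(A,\QQ)$ be the orthogonal complement of the image of $H_1(A_0^r,\QQ)$. The Riemann form on $V'$ comes from a hermitian form with signatures $(c-b_\chi,b_\chi)$. The $F$-linear complex structures on $V'_\RR$ which it polarises correspond to the orthogonal decompositions into a positive and a negative part at each real place.

By weak approximation and induction, $V'$ has an orthogonal basis whose $j$-th vector is negative exactly at the places in $\Sigma_j$. We replace the complex structure on $V'_\RR$ by the one that this basis defines. We keep the lattice, the level structure and the complex structure on the image of $A_0^r$. This gives a point of $\Zscr(\CC)$ whose abelian variety is isogenous to $A_0^r\times\prod_jA_j$, where $A_j$ has complex multiplication by $F$ of type $(\Phi\setminus\Sigma_j)\cup\bar\Sigma_j$. This abelian variety is defined over a finite extension of $W[1/p]$, over which we may assume that it has good reduction. The remaining data extend by the N\'eron property, and the reduction is the required point.
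\end{proof}

\begin{lemma}\label{lem globalisation}
Let $X^1$ be a $v$-group of rank $t'+e$ and signature $b^1$ which is isogenous to a power of $X_{0,v}$. Let $x^1\colon X_{0,v}\otimes L^1\to X^1$ be isometric. Assume that
\begin{equation}\label{term room}
 0\le b_\chi-b^1_\chi\le c-e\qquad\text{for all }\chi\in\Phi_v.
\end{equation}
If $v$ is split, assume also that $b^1=\one_\ph+\one_\psi$ for a linked pair $(\ph,\psi)$. Then there is a point $z\in\Zscr(k)$ at which the $v$-part of $x$ factors through $X_{0,v}\otimes L$, and at which $X_{0,v}\otimes L^1\to A[v^\infty]$ has the same kernels as $x^1$.
\end{lemma}

\begin{proof}
Put $\Sigma'_j=\{\chi\in\Phi_v\mid b_\chi-b^1_\chi\ge j\}$ for $1\le j\le c$. This set is empty for $j>c-e$. The product
\[
 X=(X_{0,v}\otimes L^0)\times X^1\times\prod_{j=1}^{c-e}X_{\Sigma'_j}
\]
is a $v$-group of rank $n$ and signature $(b_\chi)$. It comes with an isometric homomorphism $x_X\colon X_{0,v}\otimes L_v\to X_{0,v}\otimes L\to X$.

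It suffices to find a point $(A,x)\in\Zscr(k)$ and an $O_v$-linear quasi-isogeny $A[v^\infty]\to X$ which preserves the polarisations and carries $x$ to $x_X$. Indeed, this is induced by a quasi-isogeny $A\to A'$ with $A'[v^\infty]=X$ which is an isomorphism at all other places. Transporting $\iota$, $\lambda$, $\eta$ and $x$ to $A'$ gives the point $z$.

Let $v$ be inert, and take any point provided by Lemma~\ref{lem CM}. Both $A[v^\infty]$ and $X$ have slope $1/2$. By Lemma~\ref{lem parity} they are related by a quasi-isogeny preserving the polarisations. By Witt's theorem we can compose it with an isometry of $\Hom_{O_v}(X_{0,v},X)\otimes\QQ$ so that it carries $x$ to $x_X$.

Let $v$ be split. The group $X$ is isogenous to $X_{0,v}^r\times\prod_{j=1}^cX_{\Sigma'_j}$. Since $b_\ph,b_\psi\le c$, the set $\Sigma'_c$ contains neither $\ph$ nor $\psi$. Put $\Sigma_c=\Sigma'_c\cup\{\ph,\psi\}$ and $\Sigma_j=\Sigma'_j$ for $j<c$. As $\ph$ and $\bar\psi$ lie in the same orbit, the two factors of $X_{\Sigma_c}$ have the same dimensions as those of $X_{\Sigma'_c}$. So these two groups are isogenous, and Lemma~\ref{lem CM} gives a point $(A,x)$ with $A[v^\infty]$ isogenous to $X$.

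Up to isogeny, each of $A[v^\infty]$ and $X$ is the orthogonal product of $X_{0,v}\otimes L_v$ and a complement. The isogeny category is semisimple, so the two complements are isogenous. The polarisation identifies the two factors of a complement with the duals of each other. Hence any quasi-isogeny between the first factors extends to one that preserves the polarisations.
\end{proof}

\section{Proof of the main results}\label{sect proofs}

\subsection{The flatness criterion}

By Proposition~\ref{prop reduction} and Corollary~\ref{cor sufficient}, Theorem~\ref{thm main} is reduced to the following statement.

\begin{proposition}
Assume that $t_v>0$ and that \eqref{term criterion} fails for some pair linked over $v$. Then $\dim\Zscr_k\ge d+1$.
\end{proposition}

\begin{proof}
We first choose the pair $(\ph,\psi)$.
\begin{itemize}
\item If $v$ is split, let $\ph$ and $\psi$ maximise $b_\chi$ on the intersections of $\Phi$ with the two orbits in $I_v$.
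\item If $v$ is inert and the maximum $\beta$ of $b_\chi$ on $\Phi_v$ is attained more than once, take $\ph\ne\psi$ with $b_\ph=b_\psi=\beta$.
\item If $v$ is inert and the maximum $\beta$ is attained only once, let $\ph=\psi$ be the element at which it is attained.
\end{itemize}
This pair is linked, and it maximises $\kappa=b_\ph+b_\psi-\delta_{\ph\psi}$ among the pairs linked over $v$. So \eqref{term criterion} fails for it, which means that $\kappa+t_v\ge c+2$. Put
\[
 s=\max(0,\,c+1-\kappa).
\]
Then $t_v\ge s+1$. In each of the three cases one checks directly that
\begin{equation}\label{term star}
 b_\chi-\delta_{\chi\ph}\le\min(c,\kappa-1)=c-s\qquad\text{for all }\chi\in\Phi_v.
\end{equation}

Choose $L=L^0\perp L^1$ as in Lemma~\ref{lem overlattice}, and let $t'$ be the rank of $L^1$. We will construct a pair $(X^1,x^1)$ as in Lemma~\ref{lem globalisation} and a basis vector $\ell$ of $L^1$ such that
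\begin{equation}\label{term goal}
 \ell\notin N_\ph,\qquad\ell\in N_\tau\ \text{ for }\tau\in J(\ph,\psi),\qquad\dim N_{\sigma\ph}\le t'-s.
\end{equation}
If $v$ is inert, we order the pair so that it is short, except in Case~4 below, where we order it so that it is long. In Case~4 we have $L^1=\langle p^2\rangle$. So the first assumption of Proposition~\ref{prop lower} always holds. That proposition, applied with $i=1$ and the line $U_0$ spanned by $\ell$, then gives
\[
 \dim\Zscr_k\ge d+\kappa-c+s\ge d+1 .
\]

\emph{Case 1: $L^1=\langle p\rangle^{s+1}$, or $s\ge1$.} This includes all split places. Write $L^1=O_v\ell\perp L^2$ with $h(\ell,\ell)=p$. We embed $L^2$ into the self-dual lattice $H=\langle1,1\rangle^s$ as follows. If $t'=s+1$, we embed each of the $s$ orthogonal summands of $L^2$ as a direct summand of one copy of $\langle1,1\rangle$. If $t'=s+2$, we do this for $s-1$ summands and use $\langle p,p\rangle\subset\langle1,1\rangle$ for the last two. In both cases the kernel of $L^2/p\to H/p$ has rank $t'-s-1$.

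Put $X^1=X(O_v\ell)\times(X_{0,v}\otimes H)$. The first factor is the group of Lemma~\ref{lem blocks}~(1) if $v$ is split, and $X_\ph(O_v\ell)$ if $v$ is inert. Then \eqref{term goal} holds. We have $e=2s+1-t'\le s$, and $b^1$ is $\one_\ph+\one_\psi$ or $\one_\ph$ respectively. So \eqref{term room} follows from \eqref{term star}.

In the remaining cases $v$ is inert and $s=0$, so the last condition in \eqref{term goal} is automatic. Moreover $\kappa\ge c+1\ge2$, so that $\beta\ge2$ if $\ph=\psi$.

\emph{Case 2: $L^1=\langle p,p\rangle$.} Let $\ell,\ell'$ be an orthogonal basis of vectors of norm $p$. Take $X^1=X_\ph(O_v\ell)\times X_\psi(O_v\ell')$. Then $e=0$ and $b^1=\one_\ph+\one_\psi$, so \eqref{term room} holds.

\emph{Case 3: $L^1=O_v\ell=\langle p^2\rangle$ and $\ph=\psi$.} Embed $L^1$ as a direct summand of $\langle p,p\rangle$ and take $X^1=X_\ph(\langle p,p\rangle)$. Then $e=1$ and $b^1=2\cdot\one_\ph$. As the maximum $\beta$ is attained only at $\ph$, we have $0\le b_\chi-b^1_\chi\le\beta-1\le c-1$. So \eqref{term room} holds.

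\emph{Case 4: $L^1=O_v\ell=\langle p^2\rangle$ and $\ph\ne\psi$.} Take for $X^1$ the group of Lemma~\ref{lem blocks}~(3). Then $e=0$ and $b^1=\one_\ph+\one_\psi$, so \eqref{term room} holds.

In Cases 2--4 the first two conditions in \eqref{term goal} follow from Lemma~\ref{lem blocks}.
\end{proof}

\subsection{The dimension over an imaginary quadratic field}

\begin{proof}[Proof of Theorem~\ref{thm dimension}~(2)]
Write $\Phi=\{\ph\}$ and $u=2b+t-c$. The hypothesis $r+t\le n$ says that $u\le2b$. An admissible family has the form $m_\ph=2i$ with $0\le i\le t$, so part (1) gives
\[
 \dim\Zscr_k\le d+\max_{0\le i\le t}i(u-2i).
\]
If the maximum is $0$, equality follows from Proposition~\ref{prop reduction} and Lemma~\ref{lem CM}. Otherwise $t\ge1$ and $u\ge3$, hence $b\ge2$. The maximum is attained at
\[
 i=\min\bigl(t,\lfloor(u+2)/4\rfloor\bigr),
\]
and $1\le i\le(b+1)/2<b$. Choose $L$ as in Lemma~\ref{lem overlattice} with $s=t-1$, so that $t'=t$.

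Assume first that $i<t$ or that $L^1=\langle p\rangle^t$. Then $L^1=\langle p\rangle^i\perp L^2$. Embed $L^2$ as a direct summand of $H=\langle1,1\rangle^{t-i}$, and put $X^1=X_\ph(\langle p\rangle^i)\times(X_{0,v}\otimes H)$. Here $e=t-i$ and $b^1=i$, so \eqref{term room} reads $b-i\le c-t+i$. If $i=t$, this follows from $b\le c$. If $i<t$, it is equivalent to $2i\ge u-b$, which holds because $2i\ge\lfloor u/2\rfloor\ge u-b$.

In the remaining case $i=t$ and $L^1=\langle p\rangle^{t-1}\perp\langle p^2\rangle$. Embed $L^1$ as a direct summand of $\langle p\rangle^{t+1}$, and put $X^1=X_\ph(\langle p\rangle^{t+1})$. Here $e=1$ and $b^1=t+1\le b$, so \eqref{term room} holds.

In both cases $N_\ph=0$, and there is a direct summand of $L^1$ of rank $i$ whose reduction is $N_\tau$ for all $\tau\in J(\ph,\ph)$. Let $U_0$ be its reduction at $\ph$. Lemma~\ref{lem globalisation} and Proposition~\ref{prop lower} give
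\[
 \dim\Zscr_k\ge d+i(2b-i-c+t-i)=d+i(u-2i).\qedhere
\]
\end{proof}

\end{document}
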